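# Line Tension at Arbitrary Dihedral Angles in a Mean-field Density Functional Theory of a Three-Phase Contact Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ternary fluid described by a square-gradient functional with a quartic potential. The line tension of this model has been known only for equal interfacial tensions. We treat every quartic potential whose interfaces follow straight lines in the Gibbs triangle and meet in a contact line, a family that realizes all dihedral angles. We prove that the line tension is $\tau=-3\xi r_\sigma(1-\delta)$ with $0\le\delta\le1/18$, where $\xi$ is the interfacial width and $r_\sigma$ is the inradius of the Neumann triangle. A closed formula therefore gives $\tau$ to within 3% throughout the partial wetting regime. The correction $\delta$ vanishes only for equal tensions, and we determine its order of magnitude for all triangles. The line tension is always negative and vanishes linearly with the dihedral angle at wetting.

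## I. Introduction

Lin, Widom, and Sekerka [1,2] modeled a three-phase contact line by a mean-field density functional with a quartic potential. In [2] they allowed the three minima to form an arbitrary small triangle within the Gibbs triangle. They obtained the line tension only for equal interfacial tensions, where it is the area of the small triangle times a factor that was computed numerically. In this article we remove the restriction to equal tensions.

Three bulk phases, labeled $1,2,3$, meet along a straight line of length $L$ with dihedral angles $\theta_i$. The line tension $\tau$ is defined through the excess grand potential [3],

$$\Omega_{xs}=L\tau+L\sum_{i<j}R_{ij}\sigma_{ij},\qquad R_{ij}\to\infty, \tag{1}$$

where the $ij$-interface has tension $\sigma_{ij}$ and extends a distance $R_{ij}$. The three tensions are the sides of the Neumann triangle, whose interior angles are $\phi_i=\pi-\theta_i$. Let $r_\sigma$ and $R_\sigma$ be its inradius and circumradius. By Euler's inequality, $\varepsilon\equiv1-2r_\sigma/R_\sigma$ lies in $[0,1)$ and vanishes only for equal tensions.

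Our main result holds for every quartic potential with straight-line trajectories whose tensions obey the strict triangle inequalities. With $\xi$ the interfacial width defined in (9),

$$\tau=-3\,\xi\,r_\sigma\,(1-\delta),\qquad r_\sigma=\frac{\sigma_{12}\sigma_{13}\sin\theta_1}{\sigma_{12}+\sigma_{23}+\sigma_{31}}, \tag{2}$$

$$c_0\,\varepsilon\;\le\;\delta\;\le\;\min\left\{\frac1{18},\frac{\varepsilon}{9}\right\}, \tag{3}$$

where $c_0>0$ is an absolute constant. In particular, $-\tfrac{35}{12}\xi r_\sigma$ differs from $\tau$ by less than 3% at all dihedral angles.

The closest earlier work is by Geng [4]. For the three-fold symmetric quartic potential, he showed by a calibration identity that an explicit junction, which had appeared in field theory [5], is the unique minimizer up to rigid motions. Our identity (16) extends his to unequal tensions. The method of completing a square goes back to Bogomolny [6] and was applied to junctions in [7]. In supersymmetric models it gives a junction energy proportional to an area in field space [8].

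For the sixth-order potentials $|P|^2$, with $P$ a complex cubic, the interfaces were solved in [9] and the minimizing junctions were classified in [10]. Existence of minimizing junctions with unequal tensions was proved in [11]. None of these works gives the line tension of a quartic model with unequal tensions. The difficulty is that the first-order equations then have no junction solution, so the square does not vanish and must be estimated.

### A. Mean-field Density Functional Theory

Following [1,2], we take

$$\Omega_{xs}=BL\int(f+g)\,dA,\qquad g=\sum_{m=1}^3\frac{\ell_m^2}{2}|\nabla X_m|^2, \tag{4}$$

where the $X_m$ are mole fractions and $B$ and $\ell_m$ are positive constants. The potential $f$ is a polynomial of degree at most four. It has minima $f=0$ at the three bulk compositions $X^{(i)}$ and is positive elsewhere on the small triangle that they span.

### B. Mapping to the Small Triangle

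We use barycentric coordinates, $X=\sum_iZ_iX^{(i)}$ with $\sum_iZ_i=1$. Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$. Then

$$g=\frac12\sum_i\Sigma_i|\nabla Z_i|^2,\qquad \Sigma_i+\Sigma_j=a_k\equiv\sum_m\ell_m^2\big(X_m^{(i)}-X_m^{(j)}\big)^2 . \tag{5}$$

Since every $a_k$ is positive, at most one $\Sigma_i$ is nonpositive.

## II. Quartic Potentials with Straight-line Trajectories

Write $f$ as a homogeneous quartic in $Z_1,Z_2,Z_3$. A double zero at vertex $i$ excludes the monomials divisible by $Z_i^3$, so

$$f=\mu_3Z_1^2Z_2^2+\mu_1Z_2^2Z_3^2+\mu_2Z_3^2Z_1^2+2Z_1Z_2Z_3\sum_i\lambda_iZ_i . \tag{6}$$

The direction $(-\Sigma_2,-\Sigma_1,a_3)$ is orthogonal to the edge $Z_3=0$ in the metric (5). A solution of the Euler–Lagrange equations can follow this edge only if the derivative of $f$ in that direction vanishes along it. This derivative is

$$2Z_1Z_2\big[(a_3\lambda_1-\Sigma_1\mu_3)Z_1+(a_3\lambda_2-\Sigma_2\mu_3)Z_2\big].$$

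The three edges therefore require

$$\lambda_i=\Sigma_i\,\mu_j/a_j=\Sigma_i\,\mu_k/a_k . \tag{7}$$

At least two $\Sigma_i$ are nonzero, so the ratios $\mu_k/a_k$ have a common positive value, which we call $1/(2\xi^2)$. Hence

$$f=\frac1{2\xi^2}\sum_i\Sigma_iZ_i^2(1-Z_i)^2 . \tag{8}$$

This is the potential that Boyer and Lapuerta [12] obtained by requiring an absent phase to remain absent. Its far-field solutions and tensions are

$$Z_i=1-Z_j=\Lambda(s/\xi),\quad Z_k=0,\qquad \Lambda(t)\equiv\frac1{1+e^{-t}},\qquad \sigma_{ij}=\frac{Ba_k}{6\xi}, \tag{9}$$

where $s$ is the coordinate normal to the interface. The strict triangle inequalities hold exactly when all $\Sigma_i>0$, which we assume from now on. Every Neumann triangle arises in this way.

Equation (7) corrects a statement in [2], where all potentials $\sum_id_i^2Z_i^2(1-Z_i)^2$ are taken to have straight trajectories. The $ij$-trajectory can be straight only if $d_i^2\Sigma_j=d_j^2\Sigma_i$. Otherwise the straight profile is not stationary, and the tension computed from it is a strict overestimate.

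## III. Line Tension for Arbitrary Dihedral Angles

### A. Far-field conditions

In this section and the appendices we set $B=\xi=1$. Let $\mathbf P_1,\mathbf P_2,\mathbf P_3$ be the vertices, in counterclockwise order, of a triangle with sides $|\mathbf P_i-\mathbf P_j|=a_k$ and incenter at the origin. It is similar to the Neumann triangle, and its inradius is $r=6r_\sigma$.

Let $\mathbf n_{ij}=(\mathbf P_i-\mathbf P_j)/a_k$, and let $\boldsymbol\nu_{ij}$ be the outward unit normal of side $ij$. The tangents from $\mathbf P_i$ to the incircle have length $\Sigma_i$, so

$$\mathbf P_i=\Sigma_i\mathbf n_{ij}+r\boldsymbol\nu_{ij},\qquad r=\Sigma_i\tan\frac{\phi_i}2,\qquad r^2=\frac{\Sigma_1\Sigma_2\Sigma_3}{\Sigma_1+\Sigma_2+\Sigma_3}. \tag{10}$$

The $ij$-interface runs along $\boldsymbol\nu_{ij}$. The physical domain $T_R$ is this triangle enlarged to inradius $R$.

We call a Lipschitz, piecewise smooth field $Z$ *admissible* if it approaches the far-field solutions in the following sense. On side $ij$ of $T_R$, subtract the profile (9) with $s=\mathbf n_{ij}\cdot\mathbf x-s_{ij}$, for some constant shift $s_{ij}$. The difference and its tangential derivative must tend to zero in $L^1$ as $R\to\infty$. The difference then also tends to zero uniformly. The field is allowed to leave the small triangle.

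In accordance with (1),

$$\tau[Z]=\lim_{R\to\infty}\Big[\int_{T_R}(f+g)\,dA-R\sum_{i<j}\sigma_{ij}\Big],\qquad \tau=\inf_{Z\ \rm admissible}\tau[Z]. \tag{11}$$

The limit exists, possibly as $+\infty$, by (17) below. Appendix C shows that an admissible equilibrium state, meaning one that minimizes $\Omega_{xs}$ against all changes in bounded regions, attains the infimum.

### B. Completing the square

For three plane vectors with zero sum, define

$$Q(\mathbf v)=\sum_i\Sigma_i|\mathbf v_i|^2+2r\,\mathbf v_1\times\mathbf v_2 . \tag{12}$$

The last term is unchanged by cyclic relabeling. As a form in $\mathbf v_1$ and $\mathbf v_2$, the first term has coefficient determinant $e=\Sigma_1\Sigma_2+\Sigma_2\Sigma_3+\Sigma_3\Sigma_1$, so it is at least $2\sqrt e\,|\mathbf v_1\times\mathbf v_2|$. By (10) and the arithmetic–geometric mean inequality, $9r^2\le e$. Thus

$$Q(\mathbf v)\ge\frac23\sum_i\Sigma_i|\mathbf v_i|^2 . \tag{13}$$

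Next, define

$$\mathbf H_i=Z_i\,(Z_j\mathbf n_{ij}+Z_k\mathbf n_{ik}),\qquad \mathbf D_i=\nabla Z_i-\mathbf H_i . \tag{14}$$

Both triples have zero sum, and $\mathbf D=0$ for each far-field solution. The angle at $\mathbf P_i$ is $\phi_i$, so

$$|\mathbf H_i|^2=Z_i^2\big[(1-Z_i)^2-2Z_jZ_k(1-\cos\phi_i)\big],\qquad \mathbf H_1\times\mathbf H_2=Z_1Z_2Z_3\sum_iZ_i\sin\phi_i . \tag{15}$$

By (10), $\Sigma_i(1-\cos\phi_i)=r\sin\phi_i$. The angle-dependent terms therefore cancel in $Q(\mathbf H)$, leaving $Q(\mathbf H)=2f$. This cancellation is what singles out the inradius.

The mixed term in $Q(\nabla Z-\mathbf H)$ is $-2$ times

$$\sum_i\Sigma_i\mathbf H_i\cdot\nabla Z_i+r\,(\nabla Z_1\times\mathbf H_2+\mathbf H_1\times\nabla Z_2).$$

Since $\mathbf n_{12}\times\mathbf v=\boldsymbol\nu_{12}\cdot\mathbf v$, the terms of $\mathbf H$ that contain $Z_1Z_2$ contribute

$$Z_1Z_2\big[(\Sigma_1\mathbf n_{12}+r\boldsymbol\nu_{12})\cdot\nabla Z_1+(\Sigma_2\mathbf n_{21}+r\boldsymbol\nu_{12})\cdot\nabla Z_2\big]=Z_1Z_2\,(\mathbf P_1\cdot\nabla Z_1+\mathbf P_2\cdot\nabla Z_2).$$

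Adding the two cyclic images gives $\sum_iZ_i(1-Z_i)\,\mathbf P_i\cdot\nabla Z_i$, which is a divergence. We obtain the pointwise identity

$$f+g=\tfrac12Q(\mathbf D)+\nabla\cdot\sum_i\mathbf P_i\,\varphi(Z_i)-r\,\nabla Z_1\times\nabla Z_2,\qquad \varphi(Z)=\frac{Z^2}2-\frac{Z^3}3 . \tag{16}$$

For a field that depends only on $\mathbf n_{ij}\cdot\mathbf x$, the last term vanishes. Integration then shows that every $ij$-interface has tension at least $a_k/6$, so the profiles (9) are global minimizers.

### C. Lower bound

We integrate (16) over $T_R$. For the far-field solution on side $ij$, the normal flux is the constant $r[\varphi(Z_i)+\varphi(1-Z_i)]=r/6$. The perimeter of $T_R$ is $(R/r)\sum_ka_k$. For an admissible field the total flux is therefore $R\sum_{i<j}\sigma_{ij}+o(1)$.

The Jacobian integrates to $\oint Z_1\,dZ_2$. This tends to $1/2$, the area of the small triangle in the $(Z_1,Z_2)$ plane. Hence

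$$\tau[Z]=-\frac r2\big(1-\delta[Z]\big),\qquad \delta[Z]\equiv\frac1r\int_{\mathbb R^2}Q(\mathbf D)\,dA\ \ge0 . \tag{17}$$

Restoring units gives (2), with $\delta=\inf\delta[Z]\ge0$. The stronger bound $\delta\ge c_0\varepsilon$ is proved in Appendix B.

### D. Upper bound

The quantity $\delta$ depends only on the ratios of the $\Sigma_i$. We order them as $\Sigma_1\le\Sigma_2\le\Sigma_3$, normalize $a_3=1$, and write

$$\Sigma_1=\frac{1-\kappa}2,\quad\Sigma_2=\frac{1+\kappa}2,\quad\Sigma_3=b+\frac12,\qquad 0\le\kappa<1,\quad b\ge\frac\kappa2 . \tag{18}$$

Then $a_1=b+1+\kappa/2$ and $a_2=b+1-\kappa/2$, and

$$\varepsilon=1-\frac{8\Sigma_1\Sigma_2\Sigma_3}{a_1a_2a_3}=\frac{b^2+\kappa^2(2b+\frac34)}{a_1a_2}. \tag{19}$$

Let $\omega=\phi_3/2$. We take the $y$ axis along the outward bisector at $\mathbf P_3$, and the $x$ axis toward the side of $\mathbf P_1$. Then

$$\mathbf n_{31}=(-\sin\omega,\cos\omega),\quad\mathbf n_{32}=(\sin\omega,\cos\omega),\quad\mathbf n_{12}=\big((a_1+a_2)\sin\omega,\ \kappa\cos\omega\big). \tag{20}$$

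We parametrize the interior of the small triangle by

$$Z_1=(1-z)p,\quad Z_2=(1-z)(1-p),\quad Z_3=z,\qquad p=\Lambda(\eta),\quad z=\Lambda(\zeta). \tag{21}$$

In these variables the equations $\mathbf D=0$ read

$$\nabla\zeta=\big((1-2p)\sin\omega,\ \cos\omega\big),\qquad\nabla\eta=(1-z)\,\mathbf n_{12}+(2z\sin\omega,\ 0). \tag{22}$$

We construct a trial field that satisfies both $y$ components exactly. Let $t(x)$ and $h(x)$ solve

$$t'=2a\sin\omega,\qquad h'=(1-2q)\sin\omega,\qquad\text{where}\quad q=\Lambda(t),\quad a=a_2+\kappa q,$$

and set

$$\zeta=y\cos\omega+h(x),\qquad\eta=t(x)+\kappa Y,\qquad Y\equiv\ln z+\frac56 . \tag{23}$$

This field is admissible (Appendix C).

Let $u=p-q$, and note that $a_1+a_2=2a+\kappa(1-2q)$. Then $\partial_x\zeta$ and $\partial_x\eta$ exceed the right sides of (22) by $2u\sin\omega$ and $2z(a-1)\sin\omega$, respectively. All three $\mathbf D_i$ point along $x$, so the cross product in $Q$ vanishes. Their components are

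$$2z(1-z)\sin\omega\ \Big(\,p(1-p)(a-1)-pu,\ \ -p(1-p)(a-1)-(1-p)u,\ \ u\,\Big). \tag{24}$$

Substituting $a-1=b+\kappa(p-\frac12)-\kappa u$, we find $Q=4z^2(1-z)^2\sin^2\!\omega\;W$, where

$$W=(G+uK)^2+(\Sigma_3+\Sigma_1\Sigma_2)u^2,$$

$$G=p(1-p)\big[b+\kappa(p-\tfrac12)\big],\qquad K=\Sigma_2(1-p)^2-\Sigma_1p^2 .$$

The map $(x,y)\mapsto(\eta,\zeta)$ is a bijection of the plane with Jacobian $2a\sin\omega\cos\omega$. Since $r=\Sigma_3\tan\omega$ and $a\ge a_2$,

$$\delta\le\frac{\langle W\rangle}{18\,\Sigma_3a_2},\qquad\langle W\rangle\equiv36\int_{-\infty}^\infty d\eta\int_0^1dz\;z(1-z)\,W . \tag{25}$$

Appendix A shows that

$$\langle W\rangle\le b^2+\kappa^2\Big(\frac7{15}+\frac{11}{20}\,b\Big). \tag{26}$$

By (18), $\frac7{15}\kappa^2\le\frac9{40}\kappa+\frac14\le\frac9{20}b+\frac14$. Therefore

$$\langle W\rangle\le\big(b+\tfrac12\big)^2\le\Sigma_3a_2,$$

which gives $\delta\le1/18$. Comparing (26) with (19) gives $\langle W\rangle\le\varepsilon a_1a_2$. Since $a_1\le2\Sigma_3$, we also have $\delta\le\varepsilon/9$. This proves the upper bounds in (3).

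## IV. Geometry of Interfacial Tension and Line Tension

### A. Case: $\ell_i=\ell$

Let the small triangle have sides $S_i$, angles $\psi_i$, and area $A$, measured in a Gibbs triangle of unit height as in [2]. Then $a_k=\frac32\ell^2S_k^2$ and $\Sigma_i=3\ell^2A\cot\psi_i$. The interfacial tensions are proportional to the *squares* of the sides, and partial wetting corresponds to acute small triangles. From (10) and (17),

$$\tau=-\frac{3B\ell^2A\,(1-\delta)}{2\sqrt{\tan\psi_1\tan\psi_2+\tan\psi_2\tan\psi_3+\tan\psi_3\tan\psi_1}} . \tag{27}$$

This extends the area law of [2] to all acute small triangles. For example, tensions $3\sigma_0,4\sigma_0,5\sigma_0$ have $r_\sigma=\sigma_0$ and $\varepsilon=1/5$, so that $-3<\tau/(\xi\sigma_0)\le-44/15$.

### B. Case: $\ell_i=\ell$ and $S_i=S$

Here $\delta=0$, and the trial field (23) reduces to the explicit junction of [4,5]. Equation (27) becomes $\tau=-\frac12B\ell^2A$. The numerical constant of [1,2] is thus $\tilde\tau=-1/(2\sqrt3)$, as also follows from that explicit junction.

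### C. Case: $\theta_1\to0$

Phase 1 wets the 23-interface as $\Sigma_1\to0$ with $\Sigma_2$, $\Sigma_3$, and $\xi$ fixed. Since (3) is uniform in the angles,

$$\frac{17}{12}\,\frac{\xi\,\sigma_{12}\sigma_{13}}{\sigma_{12}+\sigma_{13}}\le\liminf\frac{-\tau}{\theta_1}\le\limsup\frac{-\tau}{\theta_1}\le\frac32\,\frac{\xi\,\sigma_{12}\sigma_{13}}{\sigma_{12}+\sigma_{13}} . \tag{28}$$

The interface displacement model predicts such a linear law for critical wetting with short-range forces [13]. Here it is proved for the full two-dimensional functional. In this limit the small triangle becomes a right triangle of nonzero area, so $\tau/A\to0$.

## V. Summary and Conclusions

For given bulk compositions and gradient coefficients, the quartic potential with straight-line trajectories is unique up to scale. Its excess grand potential is the sum of the interfacial terms, a line term fixed by the inradius of the Neumann triangle, and a nonnegative remainder. The infimum of the remainder is at most $1/18$ of the magnitude of the line term, and their ratio is of the order of $1-2r_\sigma/R_\sigma$ for all triangles.

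The line tension is thereby determined to within 3% by the three interfacial tensions and the interfacial width. We have not found the exact value of $\delta$ for unequal tensions, and potentials with curved trajectories are not covered.

## Appendix A

We prove (26). Let $\mathsf E$ denote the average over $z$ with density $6z(1-z)$, so that $\langle\cdot\rangle=6\int d\eta\,\mathsf E(\cdot)$. Since $\mathsf Ez^s=6/[(s+2)(s+3)]$, the variable $-\ln z$ is a sum of independent exponential variables with rates 2 and 3. Hence

$$\mathsf EY=0,\qquad\mathsf EY^2=\frac{13}{36},\qquad\mathsf EY^4=\frac{121}{144},\qquad\mathsf E|Y|^3\le\sqrt{\mathsf EY^2\,\mathsf EY^4}<\frac59 .$$

The substitution $p=\Lambda(\eta)$ gives $\int\Lambda'^2=\frac16$ and $\int\Lambda'^3=\int\Lambda''^2=\frac1{30}$. It also gives

$$\langle G^2\rangle=b^2+\frac{\kappa^2}{20}\le\frac65b^2 . \tag{A1}$$

We have $u=\Lambda(\eta)-\Lambda(\eta-\kappa Y)$. Writing this as an integral of $\Lambda'$ and applying Minkowski's inequality in $\eta$, we obtain

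$$\langle u^2\rangle\le\frac{13}{36}\kappa^2,\qquad\langle|u|^3\rangle\le\frac{\kappa^3}{9}. \tag{A2}$$

Because $\mathsf EY=0$, Taylor's formula gives

$$\mathsf Eu=-\kappa^2\,\mathsf E\Big[Y^2\int_0^1(1-s)\,\Lambda''(\eta-s\kappa Y)\,ds\Big].$$

Thus $\langle(\mathsf Eu)^2\rangle^{1/2}\le13\kappa^2/(72\sqrt5)$. The functions $G$ and $K$ depend only on $\eta$, and $|K|\le1$. The Cauchy–Schwarz inequality and (A1) then give

$$2\langle GKu\rangle\le\frac{13\sqrt6}{180}\,b\kappa^2\le0.18\,b\kappa^2 . \tag{A3}$$

Next, $K^2\le\Sigma_2^2(1-p)+\Sigma_1^2p$, so $K^2+\Sigma_1\Sigma_2\le\frac12-\kappa(p-\frac12)$. The reflection $\eta\mapsto\kappa Y-\eta$ preserves $u$ and reverses the sign of $p+q-1$. Since $p-\frac12=\frac12(p+q-1)+\frac12u$, we have $\langle u^2(p-\frac12)\rangle=\frac12\langle u^3\rangle$. Therefore

$$\big\langle u^2(\Sigma_3+K^2+\Sigma_1\Sigma_2)\big\rangle\le(b+1)\langle u^2\rangle+\frac\kappa2\langle|u|^3\rangle\le\frac{13}{36}(b+1)\kappa^2+\frac{\kappa^2}{18}. \tag{A4}$$

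Adding (A1), (A3), and (A4) proves (26), because $\frac1{20}+\frac{13}{36}+\frac1{18}=\frac7{15}$ and $0.18+\frac{13}{36}<\frac{11}{20}$.

## Appendix B

We prove that $\delta[Z]\ge c_0\varepsilon$ for every admissible field with finite $\delta[Z]$. We keep the ordering (18). Below, $c$ and $C$ denote positive constants that do not depend on the $\Sigma_i$ or on $Z$.

We use the oblique coordinates $x'=\mathbf n_{32}\cdot\mathbf x$ and $x''=\mathbf n_{12}\cdot\mathbf x$, for which $dx'dx''=\sin\phi_2\,dA$. Vectors are expanded as $\mathbf v=v'\mathbf n_{32}+v''\mathbf n_{12}$. The middle angle $\phi_2$ is acute, so $|\mathbf v|^2\ge(1-\cos\phi_2)(v'^2+v''^2)$. Define

$$\rho^2=\sum_{i=2,3}\big(D_i'^2+D_i''^2\big),\qquad m^2=\int\rho^2\,dx'dx'' .$$

Equations (10) and (13) give

$$\delta[Z]\ge\tfrac23m^2 . \tag{B1}$$

In this basis $\mathbf n_{31}=(\beta,-a_3/a_2)$, where $\beta=a_1/a_2\in[1,2]$ and $a_3/a_2\le1$. The components of $\mathbf H$ are therefore uniformly bounded on the small triangle. Their first components form the vector field

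$$\mathcal H=\big(-\beta Z_1Z_3,\ -Z_2Z_3,\ \beta Z_1Z_3+Z_2Z_3\big).$$

Let $J=\partial(Z_2,Z_3)/\partial(x',x'')$, $\Pi=Z_1Z_2Z_3$, and $M=\sum_iZ_ia_i/a_2$. When $Z$ lies in the small triangle, we have $Z_2\le M\le2$, and (15) with the law of sines gives

$$J=\Pi M+O(\rho+\rho^2). \tag{B2}$$

Let $w$ be continuous with compact support in the open small triangle. For large $R$, the boundary values of $Z$ avoid this support and wind once around it. The degree formula gives

$$\int_{T_R}w(Z)\,J\,dx'dx''=\int w\,dZ_2\,dZ_3 . \tag{B3}$$

Fix, once and for all, a smooth nonzero function $\chi\ge0$ with compact support $\mathcal K$ in the open small triangle. Fix also a cutoff $0\le\chi_1\le1$, compactly supported there and equal to 1 on $\mathcal K$. On the support of $\chi_1$, (B2) implies $J\ge c-C\rho^2$. Taking $w=\chi_1$ in (B3), we find that the set $\mathcal S=\{Z\in\mathcal K\}$ has $(x',x'')$-area at most $C(1+m^2)$.

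Now take $w=(\mathcal H\chi)/(\Pi M)$, where $\mathcal H\chi$ is the derivative of $\chi$ along $\mathcal H$. This function is uniformly bounded. By (B2),

$$w(Z)\,J-\partial_{x'}\big[\chi(Z)\big]=O(\rho+\rho^2)$$

on $\mathcal S$, and the left side vanishes elsewhere. The derivative term integrates to zero over $T_R$. By (B3) and the Cauchy–Schwarz inequality,

$$\Big|\int w\,dZ_2\,dZ_3\Big|\le C(m+m^2). \tag{B4}$$

In the coordinates $(Z_1,Z_2)$, the field $\mathcal H/\Pi=(-\beta/Z_2,-1/Z_1)$ is divergence free. Integration by parts gives

$$\int w\,dZ_2\,dZ_3=\int\frac{\chi\;\mathcal HM}{\Pi M^2}\,dZ_2\,dZ_3 .$$

Moreover,

$$a_2\,\mathcal HM=-\beta(a_1-a_3)Z_1Z_3-(a_2-a_3)Z_2Z_3\le-(a_1-a_3)Z_1Z_3 .$$

The left side of (B4) is thus at least $c\,(a_1-a_3)/a_2$. Finally, (18) and (19) give

$$\varepsilon a_1a_2\le2(b+\kappa/2)^2=2(a_1-a_3)^2 .$$

Hence $m+m^2\ge c\sqrt\varepsilon$. Since $\varepsilon<1$, it follows that $m^2\ge c\,\varepsilon$, and (B1) completes the proof.

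## Appendix C

We first check that the trial field (23) is admissible. Here constants may depend on the triangle. As $x\to\pm\infty$, $q$ tends exponentially to 1 or 0, so

$$\zeta=\min(\mathbf n_{31}\cdot\mathbf x,\ \mathbf n_{32}\cdot\mathbf x)+c_\pm+O(e^{-c|x|}).$$

Since $t'+\kappa h'=(a_1+a_2)\sin\omega$ and $\ln z=\zeta+\ln(1-z)$, we also have

$$\eta=\mathbf n_{12}\cdot\mathbf x+\kappa\ln(1-z)+\text{const}.$$

Both $\nabla\eta$ and $\nabla\zeta$ are bounded.

Consider $\partial T_R$ within narrow cones about the three interfaces.

- Near $\boldsymbol\nu_{12}$, we have $\zeta\le-cR$.
- Near $\boldsymbol\nu_{31}$, we have $x\ge cR$ and $\eta\ge cR$.
- Near $\boldsymbol\nu_{23}$, we have $x\le-cR$ and $\eta\le-cR$.

In each cone the field and its gradient therefore differ from a shifted profile (9) by $O(e^{-cR})$. Outside the cones, both the field and the profile are equally close to the appropriate bulk phase. The sides have length $O(R)$, so the field is admissible.

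Now let $Z^*$ be an admissible equilibrium state and $Z$ any admissible field. Form a competitor equal to $Z$ in $T_R$ and to $Z^*$ outside $T_{2R}$. In between, use the profiles (9) with shifts that vary linearly from those of $Z$ to those of $Z^*$. Join the profiles to one another within the bulk phases, and to the boundary values across two layers of unit thickness.

The varying shifts contribute $O(1/R)$ to $\int Q$, and the bulk joins contribute an exponentially small amount. The layers contribute $o(1)$, because for Lipschitz fields the boundary mismatch tends to zero in $H^1$. The last two terms of (16) depend only on boundary values after integration. Minimality of $Z^*$ therefore gives

$$\int_{T_{2R}}Q(\mathbf D^*)\,dA\le\int_{T_R}Q(\mathbf D)\,dA+o(1),$$

and so $\tau[Z^*]=\tau$.
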